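\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,fullpage}

\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Zt}{\Z/2\Z}
\newcommand{\HK}{H_K^*}

\title{The mod 2 cohomology of real loci without Smith theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the real locus of a compact Hamiltonian $G$-manifold, where $G$ is a
torus. Biss, Guillemin and Holm computed the mod $2$ cohomology of $X$,
equivariant for the $2$-torsion subgroup of $G$, starting from Duistermaat's
computation of the ordinary cohomology. We prove both results at once from the
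Morse filtration and the Thom isomorphism. The Euler class argument of Atiyah
and Bott breaks down on $X$ when a weight is even. We show that it can be used
for all weights if Thom classes are restricted to the fixed subbundle instead
of the zero section. No Smith theory, localization theorem or spectral sequence
is needed. The real GKM and Goldin--Holm theorems follow quickly.
\end{abstract}

\maketitle

\section{Introduction}

Frankel \cite{Fr} and Atiyah \cite{At} showed that the cohomology of a
Hamiltonian manifold can be read off from its fixed points. Let $M$ be a
compact connected symplectic manifold on which an $n$-dimensional torus $G$
acts with moment map $\Phi$. Call $\xi\in\mathfrak g$ \emph{generic} if the
vector field it generates vanishes only on $M^G$. Then $f=\Phi^\xi$ is a
$G$-invariant Morse--Bott function with critical set $M^G$. If
$F_1,\dots,F_N$ are the components of $M^G$ and $d_i$ is the index of $f$ along
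$F_i$, then
\begin{equation}\label{eq:frankel}
H^*(M;\R)\cong\bigoplus_{i=1}^N H^{*-d_i}(F_i;\R).
\end{equation}
The equivariant form of \eqref{eq:frankel}, due to Kirwan \cite{Ki}, has a very
short proof by the method of Atiyah and Bott \cite[\S13]{AB}. The equivariant
Euler class of each negative bundle is not a zero divisor, so the long exact
sequences of the Morse filtration break into short ones.

Now let $\sigma$ be an anti-symplectic involution of $M$ with
$\sigma g=g^{-1}\sigma$ for all $g\in G$. Its fixed set $X=M^\sigma$ is the
\emph{real locus}. From here on, cohomology has coefficients in $\Zt$. With
$I=\{i\mid\sigma(F_i)=F_i\}$, Duistermaat \cite{Du} proved that
\begin{equation}\label{eq:duis}
H^*(X)\cong\bigoplus_{i\in I}H^{*-d_i/2}(F_i^\sigma).
\end{equation}
The group $K=\{g\in G\mid g^2=1\}$ commutes with $\sigma$, so it acts on $X$.
Write $R=\HK(pt)=(\Zt)[x_1,\dots,x_n]$. The main theorem of Biss, Guillemin and
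Holm \cite{BGH} is the equivariant form of \eqref{eq:duis}.

\begin{THM}\label{th:additive}
There is an isomorphism of graded $R$-modules
\[
\HK(X)\cong\bigoplus_{i\in I}H_K^{*-d_i/2}(F_i^\sigma).
\]
\end{THM}

Their second theorem says that $X$ is equivariantly formal.

\begin{THM}\label{th:free}
The $R$-module $\HK(X)$ is free and isomorphic to $R\otimes H^*(X)$. The map
$\HK(X)\to H^*(X)$ is onto, and homogeneous lifts of a homogeneous basis of
$H^*(X)$ form an $R$-basis.
\end{THM}

The Atiyah--Bott argument does not apply to $X$ as it stands. A weight of $G$
that is divisible by $2$ is trivial on $K$, and then the Euler class may
vanish. Goldin and Holm \cite[\S\S2--3]{GH} and Baird and Heydari \cite{BH}
therefore use the argument only under hypotheses that exclude such weights.

The proofs of the general case that we have seen all pass through
\eqref{eq:duis}, which Duistermaat obtains by combining the Morse inequalities
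with Floyd's inequality from Smith theory \cite{Fl}. In \cite{BGH},
\eqref{eq:duis} is applied to symplectic quotients approximating the Borel
construction, and a count of dimensions then forces a spectral sequence to
collapse. The shortest route we know is that of Hausmann, Holm and Puppe
\cite[Lemma~8.2]{HHP}. It combines \eqref{eq:duis} with the criterion that $X$
is equivariantly formal if $X$ and $X^K$ have the same total Betti number. That
criterion rests in turn on the localization theorem and the Leray--Serre
spectral sequence; see \cite{AP}. Schmid obtained equivariant results
independently by Morse theory in his thesis \cite{Sch}, which we know only
through the accounts in \cite{BGH,GH}.

We prove \eqref{eq:duis} and Theorems~\ref{th:additive} and~\ref{th:free}
together, without Floyd's inequality, the formality criterion or any count of
dimensions. We keep the Morse filtration and the Thom isomorphism, which
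already underlie the Morse inequalities, and make one change to the
Atiyah--Bott argument: \emph{the Thom class of a negative bundle $E$ is
restricted to the fixed subbundle $E^K$ instead of the zero section}. The Euler
class that appears is that of $E/E^K$, and this is never a zero divisor. One
commutative square then shows that $f$ is equivariantly perfect on $X$ as soon
as it is perfect on $X^K$. But $X^K$ is again a real locus, for the torus
$G/K$, with the even weights halved and the others discarded. After finitely
many such steps no weights remain.

The descent through the $2$-power torsion of $G$ is the one along which
Duistermaat applies Floyd's inequality, and the Euler class computation is that
of Atiyah and Bott. Comparing equivariant Morse theory with Morse theory on the
fixed set is also a familiar idea; see for instance \cite{SS}. What we have not
found elsewhere is the direct argument for Proposition~\ref{pr:key}, which
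takes the place of both Smith theory and localization.

The other two main theorems of \cite{BGH}, the real GKM and real GH theorems,
describe the ring structure. They are special cases of the following statement,
which we deduce without a Chang--Skjelbred theorem. We identify a character of
$K$ with its Euler class, a linear form in $R$.

\begin{THM}\label{th:ring}
Suppose that $X^K=M^G$ is finite and that $\dim X^{\ker\alpha}\le2$ for every
non-trivial character $\alpha$ of $K$. Then the restriction
$\HK(X)\to\bigoplus_{p\in X^K}R$ is injective. Its image consists of the tuples
$(u_p)$ such that, for every such $\alpha$ and every component $Z$ of
$X^{\ker\alpha}$,
\begin{enumerate}
\item[(i)] $u_p\equiv u_q \pmod{\alpha}$ for all $p,q\in Z^K$;
\item[(ii)] $\sum_{p\in Z^K}u_p\equiv0\pmod{\alpha^2}$ if $\dim Z=2$.
\end{enumerate}
\end{THM}

Sections~\ref{se:AB} and~\ref{se:real} contain the whole proof of
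Theorems~\ref{th:additive} and~\ref{th:free}. Theorem~\ref{th:ring} is proved
in Section~\ref{se:gkm}.

\section{Atiyah--Bott in $\Zt$}\label{se:AB}

In this section we show that perfection passes from the fixed set of a
$K$-space to the space itself. Here $K$ is any group isomorphic to $(\Zt)^n$.
If $K$ acts trivially on a pair $(A,B)$, the K\"unneth formula gives
$\HK(A,B)=R\otimes H^*(A,B)$, compatibly with connecting maps. We write $DE$
and $SE$ for the disc and sphere bundles of a vector bundle $E$.

\begin{lemma}\label{le:thom}
Let $E\to C$ be a real $K$-vector bundle over a closed manifold on which $K$
acts trivially. Then
\[
\HK(DE,SE)\to H^*(DE,SE)\ \text{ is onto},\qquad
\HK(DE,SE)\to\HK(DE^K,SE^K)\ \text{ is injective}.
\]
\end{lemma}

\begin{proof}
We may assume that $C$ is connected. By the Thom isomorphism, $\HK(DE,SE)$ is
free over $R\otimes H^*(C)$ on the equivariant Thom class $U_E$. Since $U_E$
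maps to the ordinary Thom class, the first map is onto.

Write $E=E^K\oplus W$. The Thom class of a sum is the product of the Thom
classes, so $U_E$ restricts to $e(W)\,U_{E^K}$, where $e(W)$ is the equivariant
mod $2$ Euler class. The second map is therefore multiplication by $e(W)$ on
$R\otimes H^*(C)$. A fiber of $W$ is a sum of non-trivial characters
$\alpha_1,\dots,\alpha_r$, so
\[
e(W)\in\alpha_1\cdots\alpha_r\otimes1+R\otimes H^{>0}(C).
\]
Given $v\ne0$ in $R\otimes H^*(C)$, consider its non-zero component of lowest
degree in $H^*(C)$. The corresponding component of $e(W)v$ is
$\alpha_1\cdots\alpha_r$ times this one, and it is non-zero because $R$ is a
domain.
\end{proof}

\begin{definition}
A \emph{handle filtration} of a compact Hausdorff $K$-space $Y$ is a chain of
closed invariant subsets $\emptyset=Y_0\subset\dots\subset Y_m=Y$ such that
each $Y_j$ equivariantly deformation retracts onto $Y_{j-1}\cup DE_j$. Here
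$E_j$ is a bundle as in Lemma~\ref{le:thom}, whose base may be empty or
disconnected, and $DE_j$ is equivariantly embedded in $Y_j$ with
$DE_j\cap Y_{j-1}=SE_j$. A filtration is \emph{perfect} if every restriction
$H^*(Y_j)\to H^*(Y_{j-1})$ is onto, that is, if all its connecting maps vanish.
\end{definition}

By excision, the inclusion $(DE_j,SE_j)\subset(Y_j,Y_{j-1})$ induces
isomorphisms in ordinary and equivariant cohomology. So does
$(DE_j^K,SE_j^K)\subset(Y_j^K,Y_{j-1}^K)$, because an equivariant deformation
retraction preserves the fixed set. Thus both conclusions of
Lemma~\ref{le:thom} hold for the pair $(Y_j,Y_{j-1})$.

\begin{prop}\label{pr:key}
Let $Y$ be a $K$-space with a handle filtration, and suppose that the induced
filtration of $Y^K$ is perfect. Then
\begin{enumerate}
\item[(a)] each sequence $0\to\HK(Y_j,Y_{j-1})\to\HK(Y_j)\to\HK(Y_{j-1})\to0$
is exact;
\item[(b)] each map $\HK(Y_j)\to H^*(Y_j)$ is onto;
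\item[(c)] the filtration of $Y$ is perfect.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider the connecting maps
\[
\begin{CD}
\HK(Y_{j-1}) @>{\delta}>> H_K^{*+1}(Y_j,Y_{j-1})\\
@VVV @VVV\\
R\otimes H^*(Y_{j-1}^K) @>>> R\otimes H^{*+1}(Y_j^K,Y_{j-1}^K).
\end{CD}
\]
The bottom arrow is zero by hypothesis, and the right arrow is injective by
Lemma~\ref{le:thom}. Hence $\delta=0$.

(b) We use induction on $j$, the case $j=0$ being empty. Let $u\in H^*(Y_j)$.
By the inductive hypothesis and (a), some class in $\HK(Y_j)$ has the same
image in $H^*(Y_{j-1})$ as $u$. Subtracting its image from $u$, we may assume
that $u$ comes from $H^*(Y_j,Y_{j-1})$. Then $u$ lifts by Lemma~\ref{le:thom}.

(c) By (a) and (b), the composite $\HK(Y_j)\to\HK(Y_{j-1})\to H^*(Y_{j-1})$ is
onto, and it factors through $H^*(Y_j)$.
\end{proof}

\section{The cohomology of the real locus}\label{se:real}

We now apply Proposition~\ref{pr:key} to a descending chain of subsets of $M$
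that begins with $X$. Their filtrations all come from one filtration of $M$.

The compact group $\Gamma=G\rtimes\langle\sigma\rangle$ acts on $M$ and
preserves $f$. Indeed, $\sigma$ reverses both the symplectic form and the
vector field of $\xi$, so it preserves $df$. Hence $f\circ\sigma-f$ is
constant, and the constant is zero because the two functions have the same
maximum.

Let $c_1<\dots<c_m$ be the critical values of $f$, and choose
$a_0<c_1<a_1<\dots<c_m<a_m$. Put $M_j=f^{-1}(-\infty,a_j]$ and
$C_j=M^G\cap f^{-1}(c_j)$. Let $E_j\to C_j$ be the negative bundle of the
Hessian for a $\Gamma$-invariant metric. We use the basic theorem of
equivariant Morse--Bott theory \cite[\S4]{Wa}: \emph{the inclusion of $C_j$
extends to a $\Gamma$-equivariant embedding of $DE_j$ in $M_j$, meeting
$M_{j-1}$ exactly in $SE_j$, and $M_j$ deformation retracts
$\Gamma$-equivariantly onto $M_{j-1}\cup DE_j$.}

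For $k\ge0$, let
\[
G_k=\{g\in G\mid g^{2^k}=1\},\qquad
\Gamma_k=G_k\rtimes\langle\sigma\rangle,\qquad
X[k]=M^{\Gamma_k}.
\]
Thus $X[0]=X$ and $X[1]=X^K$. Filter $X[k]$ by the sets $X[k]_j=X[k]\cap M_j$.

\begin{lemma}\label{le:descent}
The filtration of $X[k]$ is perfect for every $k\ge0$.
\end{lemma}

\begin{proof}
For $g\in G_{k+1}$ we have $g\sigma g^{-1}=g^2\sigma\in\Gamma_k$, so $\Gamma_k$
is normal in $\Gamma_{k+1}$. The quotient $G_{k+1}/G_k\cong(\Zt)^n$ acts on
$X[k]$ with fixed set $X[k+1]$, and it acts trivially on $C_j^\sigma$. Taking
$\Gamma_k$-fixed points in the deformation retractions above shows that the
$X[k]_j$ form a handle filtration for this action, with bundles
$E_j^{\Gamma_k}\to C_j^\sigma$. By Proposition~\ref{pr:key}(c), the lemma for
$k+1$ implies the lemma for $k$.

It remains to treat large $k$. The weights of $G$ on the $E_j$ are non-zero and
finite in number, so for large $k$ none is divisible by $2^k$. Then none is
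trivial on $G_k$, and each $E_j^{\Gamma_k}$ has rank zero. Hence $X[k]_j$
deformation retracts onto the disjoint union of $X[k]_{j-1}$ and $C_j^\sigma$,
and the filtration is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:additive} and of \eqref{eq:duis}]
The sets $X_j=X\cap M_j$ form a handle filtration of the $K$-space $X$, with
bundles $E_j^\sigma\to C_j^\sigma$. The base $C_j^\sigma$ is the disjoint union
of the $F_i^\sigma$ with $i\in I$ and $f(F_i)=c_j$. Over a point of
$F_i^\sigma$, the fiber of $E_j$ has dimension $d_i$. The infinitesimal action
of $\xi$ on this fiber is invertible and anticommutes with $\sigma$, so it
exchanges the two eigenspaces of $\sigma$. Thus $E_j^\sigma$ has rank $d_i/2$
over $F_i^\sigma$, and the Thom isomorphism gives
\[
\HK(X_j,X_{j-1})\cong
\bigoplus_{i\in I,\ f(F_i)=c_j}H_K^{*-d_i/2}(F_i^\sigma).
\]
This is a free $R$-module, since $\HK(F_i^\sigma)=R\otimes H^*(F_i^\sigma)$.

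By Lemma~\ref{le:descent} with $k=1$, Proposition~\ref{pr:key} applies to $X$.
By induction on $j$, the sequences in (a) split and each $\HK(X_j)$ is free.
Hence $\HK(X)\cong\bigoplus_j\HK(X_j,X_{j-1})$, which is
Theorem~\ref{th:additive}. In the same way, (c) gives
$H^*(X)\cong\bigoplus_jH^*(X_j,X_{j-1})$, which is \eqref{eq:duis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
The right side of Theorem~\ref{th:additive} is $R$ tensored with the right side
of \eqref{eq:duis}, so $\HK(X)\cong R\otimes H^*(X)$. Surjectivity is
Proposition~\ref{pr:key}(b). The assertion about lifts of a basis then follows
from the Leray--Hirsch theorem.
\end{proof}

\begin{example}
Let $S^1$ act on $\C P^2$ by $[t^{-1}z_0:z_1:tz_2]$, with $\sigma$ complex
conjugation. This action is used in \cite[\S6]{BGH} to illustrate the trouble
caused by even weights. Here $X[0]=\R P^2$, the set $X[1]$ is a circle together
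with a point, and $X[2]$ consists of three points. At the maximum of $f$ the
weights are $1$ and $2$, up to sign. The real negative space is thus the sum of
the sign and trivial representations of $K$, and its Euler class is zero. The
class $e(W)$ of Lemma~\ref{le:thom} is the generator $x_1$ of $R$. The even
weight is dealt with one step later, when $G_2/G_1$ reflects the circle.
\end{example}

\section{Real GKM and real GH}\label{se:gkm}

In this section we assume the hypotheses of Theorem~\ref{th:ring}. We follow
the Morse-theoretic method of Tolman and Weitsman \cite{TW}, which Harada and
Holm \cite{HH} apply to real loci in the GKM case.

For $p\in C_j$, let $e_p\in R$ be the product of the characters of $K$ on the
fiber of $E_j^\sigma$ at $p$. Since $p$ is isolated in $X^K$, none of them is
trivial, and $e_p\neq0$. By Proposition~\ref{pr:key}(a), the Thom class of this
fiber gives a class on $X_j$ that extends to some $\tau_p\in\HK(X)$. The
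$\tau_p$ form an $R$-basis, and
\begin{equation}\label{eq:tri}
\tau_p|_p=e_p,\qquad
\tau_p|_q=0\quad\text{if $q\ne p$ and $f(q)\le f(p)$}.
\end{equation}

Let $Z$ be a component of $X^{\ker\alpha}$. It is a component of the fixed set
of a finite subgroup of $\Gamma$, so the gradient of $f$ is tangent to it. The
critical set of $f|_Z$ is therefore $Z^K$. In particular $Z^K$ is non-empty,
and $K$ preserves $Z$. For $p\in Z^K$, the space $T_pZ$ is the
$\alpha$-isotypic summand of $T_pX$. So $f|_Z$ is a Morse function, and its
index at $p$ is the exponent of $\alpha$ in $e_p$.

\begin{lemma}\label{le:max}
If $\dim Z=2$, then $f|_Z$ has exactly one local maximum.
\end{lemma}

\begin{proof}
The component of $M^{\ker\alpha}$ containing $Z$ is a symplectic submanifold
preserved by $G$ and $\sigma$. Its real locus $X'$ is Lagrangian in it, so $X'$
is a closed surface having $Z$ as a component. By \eqref{eq:duis}, the number
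of local maxima of $f|_{X'}$ is $\dim H^2(X')$, the number of components of
$X'$. Each component has at least one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
Injectivity follows from \eqref{eq:tri}. Next we show that the restriction of a
class $u\in\HK(Z)$ satisfies (i) and (ii). Put $L=\ker\alpha$. Since $L$ acts
trivially on the connected space $Z$, the $u_p$ all have the same image in
$H_L^*(pt)=R/(\alpha)$. This is (i).

For (ii), write $K=L\times\langle\iota\rangle$, so that
$\HK(Z)=H_L^*(pt)\otimes H^*_{\langle\iota\rangle}(Z)$. We may thus assume that
$K=\langle\iota\rangle$ and that $u$ is homogeneous. There is nothing to prove
in degrees at least $2$, and degree $0$ reduces to degree $1$ on multiplying by
$\alpha$. So let $u_p=\varepsilon_p\alpha$ with $\varepsilon_p\in\Zt$. Remove
from $Z$ a small invariant open disc about each fixed point and divide by
$\iota$. The result is a compact surface with one boundary circle for each $p$,
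over which the double cover is non-trivial. The class $u$ gives a class on this
surface whose value on that circle is $\varepsilon_p$. The total boundary is
null-homologous, so $\sum\varepsilon_p=0$.

Conversely, let $(u_p)$ be a non-zero tuple satisfying (i) and (ii). Choose $p$
with $u_p\ne0$ and $f(p)$ as small as possible. We claim that $e_p$ divides
$u_p$. Let $\alpha$ occur in $e_p$ with exponent $r\in\{1,2\}$, and let $Z$ be
the component of $X^{\ker\alpha}$ through $p$. If $r=1$, the minimum of $f|_Z$
is attained at a fixed point $q$ with $f(q)<f(p)$. Then $u_q=0$, and (i) gives
$\alpha\mid u_p$. If $r=2$, then $p$ is a local maximum of $f|_Z$. By
Lemma~\ref{le:max}, every other $q\in Z^K$ has $f(q)<f(p)$, so $u_q=0$, and
(ii) gives $\alpha^2\mid u_p$. Distinct non-zero linear forms are coprime in
$R$, and the claim follows.

Subtract the restriction of $(u_p/e_p)\tau_p$. The new tuple still satisfies
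(i) and (ii). By \eqref{eq:tri} it vanishes at $p$, and its other entries at
levels at most $f(p)$ are unchanged. After finitely many repetitions the tuple
is zero.
\end{proof}

Finally, we compare Theorem~\ref{th:ring} with the statements in \cite{BGH}.
There $X^K=M^G$ is finite, and $\bigcup_\alpha X^{\ker\alpha}=X\cap M^{(1)}$,
where $M^{(1)}$ is the union of the $G$-orbits of dimension at most one. The
set $M^{(1)}$ is a finite union of $\sigma$-invariant symplectic submanifolds,
whose real loci have half their dimension.

For a mod $2$ GKM manifold, $M^{(1)}$ is a union of $2$-spheres. The components
$Z$ of positive dimension are then the real circles in these spheres, and $K$
acts on each through the mod $2$ weight of its sphere. So (ii) is vacuous and
(i) is the edge condition of the real GKM theorem. For a mod $2$ GH manifold,
$\dim M^{(1)}\le4$, so $\dim Z\le2$, and (i) and (ii) are the two conditions of
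the real GH theorem. (The dimension $4$ in the second condition there should be
read as that of the symplectic submanifold whose real locus contains the
surface $Z$.)

\begin{thebibliography}{99}

\bibitem{AP} C. Allday and V. Puppe, \emph{Cohomological methods in
transformation groups}, Cambridge University Press, 1993.

\bibitem{At} M. F. Atiyah, Convexity and commuting Hamiltonians,
\emph{Bull. London Math. Soc.} 14 (1982), 1--15.

\bibitem{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann
surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem{BH} T. J. Baird and N. Heydari, Cohomology of quotients in real
symplectic geometry, arXiv:1807.03875.

\bibitem{BGH} D. Biss, V. W. Guillemin and T. S. Holm, The mod 2 cohomology of
fixed point sets of anti-symplectic involutions, \emph{Adv. Math.} 185 (2004),
370--399; arXiv:math/0107151.

\bibitem{Du} J. J. Duistermaat, Convexity and tightness for restrictions of
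Hamiltonian functions to fixed point sets of an antisymplectic involution,
\emph{Trans. Amer. Math. Soc.} 275 (1983), 417--429.

\bibitem{Fl} E. E. Floyd, On periodic maps and the Euler characteristics of
associated spaces, \emph{Trans. Amer. Math. Soc.} 72 (1952), 138--147.

\bibitem{Fr} T. Frankel, Fixed points and torsion on K\"ahler manifolds,
\emph{Ann. of Math.} 70 (1959), 1--8.

\bibitem{GH} R. F. Goldin and T. S. Holm, Real loci of symplectic reductions,
\emph{Trans. Amer. Math. Soc.} 356 (2004), 4623--4642.

\bibitem{HH} M. Harada and T. S. Holm, The equivariant cohomology of hypertoric
varieties and their real loci, arXiv:math/0405422.

\bibitem{HHP} J.-C. Hausmann, T. Holm and V. Puppe, Conjugation spaces,
\emph{Algebr. Geom. Topol.} 5 (2005), 923--964.

\bibitem{Ki} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and
algebraic geometry}, Princeton University Press, 1984.

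\bibitem{Sch} C. Schmid, \emph{Cohomologie \'equivariante de certaines
vari\'et\'es hamiltoniennes et de leur partie r\'eelle}, thesis, Universit\'e
de Gen\`eve, 2001.

\bibitem{SS} P. Seidel and I. Smith, Localization for involutions in Floer
cohomology, \emph{Geom. Funct. Anal.} 20 (2010), 1464--1501.

\bibitem{TW} S. Tolman and J. Weitsman, On the cohomology rings of Hamiltonian
$T$-spaces, in \emph{Northern California Symplectic Geometry Seminar}, Amer.
Math. Soc., 1999, 251--258.

\bibitem{Wa} A. G. Wasserman, Equivariant differential topology,
\emph{Topology} 8 (1969), 127--150.

\end{thebibliography}

\end{document}
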